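\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\newcommand{\td}{{\rm td}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Three colors avoid long paths in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is {\it $k$-planar unavoidable} if some planar graph contains a monochromatic $H$ in each of its $k$-edge-colorings.
Axenovich, Schade, Thomassen and Ueckerdt proved that all paths are $2$-planar unavoidable, while long paths are known to be avoidable with four colors.
We settle the remaining case: the edges of every planar graph can be partitioned into three graphs of bounded tree-depth.
Consequently, for every $k\geq 3$ the $k$-planar unavoidable graphs are characterized by finitely many forbidden subgraphs, which is false for $k=2$.
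Three colors also suffice on every fixed surface, but no fixed number of colors suffices for all classes of bounded tree-width.
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the notation $G\rightarrow_k H$ means that every coloring of $E(G)$ with $k$ colors has a monochromatic subgraph isomorphic to $H$.
Following Axenovich, Schade, Thomassen and Ueckerdt~\cite{ASTU}, we call $H$ {\it $k$-planar unavoidable} if $G\rightarrow_k H$ for some planar $G$, and {\it $k$-planar avoidable} otherwise.
They showed that every path is $2$-planar unavoidable, even with an outerplanar host, that odd cycles are $2$-planar avoidable, and that all $3$-planar unavoidable graphs are forests.
The two-color problem was continued by Ma, Tang and Yu~\cite{MTY}, and colorings without a given monochromatic path are the subject of the thesis of Goetze~\cite{Goe}.\\

Results on avoidable graphs are decomposition theorems for planar graphs.
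Two colors are enough to make each color class outerplanar, by a theorem of Gon\c{c}alves~\cite{Go}, and five colors are enough to make each a star forest~\cite{HMS}.
The closest result to ours is due to Merker and Postle~\cite{MP}: every planar graph is the union of four forests whose components have diameter at most $18$.
They also proved that three forests of bounded diameter are not enough.
Thus long paths are unavoidable with two colors and avoidable with four.
To our knowledge the case of three colors has remained open.
Our main result decides it.

\begin{theorem}\label{planar}
The edges of every planar graph can be colored with three colors so that each color class has tree-depth at most $150$ and contains no path on $13524$ vertices.
\end{theorem}

By the results just quoted, three cannot be replaced by two, and the color classes cannot be required to be forests.
The analogous statement for vertex colorings with three colors is false~\cite{CGH}.
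We have not optimized the constants.

Theorem~\ref{planar} shows that the whole problem changes its nature between two and three colors.

\begin{corollary}\label{finite}
For every $k\geq 3$ there is a finite family $\mathcal{F}_k$ of graphs such that a graph is $k$-planar unavoidable if and only if it has no subgraph in $\mathcal{F}_k$.
There is no such family for $k=2$.
\end{corollary}

In particular, $k$-planar unavoidability is decidable in polynomial time for each fixed $k\geq 3$, although our proof does not list the members of $\mathcal{F}_k$.
The next result shows that the number of colors does not grow with the genus.

\begin{theorem}\label{surfaces}
There is a constant $c$ such that the edges of every graph of Euler genus $g$ can be colored with three colors so that each color class has tree-depth at most $c(g+1)$.
\end{theorem}

DeVos et al.~\cite{DV} proved that in every proper minor-closed class two colors suffice to obtain color classes of bounded tree-width.
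For tree-depth there is no such universal number of colors.

\begin{theorem}\label{treewidth}
For every $k$ there is an integer $w$ such that, for every $n$, some graph $G$ of tree-width at most $w$ satisfies $G\rightarrow_k P_n$.
For $k=3$ one can take $w=42$.
\end{theorem}

Section~\ref{definitions} introduces our terminology.
Theorem~\ref{planar} and Corollary~\ref{finite} are proved in Section~\ref{sec:planar}, Theorem~\ref{surfaces} in Section~\ref{sec:surfaces}, and Theorem~\ref{treewidth} in Section~\ref{sec:treewidth}.
We end with open questions in Section~\ref{conclusions}.

\section{Definitions}\label{definitions}

Graphs are simple, and they are finite except in Section~\ref{sec:treewidth}.
The path on $n$ vertices is $P_n$, and the length of a path is its number of edges.
For vertices $u,v$ of a path $X$, we write $X[u,v]$ for the subpath between them.
A {\it near-triangulation} is a plane graph whose outer face is bounded by a cycle and whose inner faces are triangles.
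Standard facts about surfaces can be found in~\cite{MT}.\\

\noindent
{\bf Tree-depth:}\\
The {\it tree-depth} $\td(G)$ is the least $d$ for which there is a rooted forest on $V(G)$, with at most $d$ vertices on each root-to-leaf path, such that every edge of $G$ joins a vertex to one of its ancestors.
It is the maximum of the tree-depths of the components, and $\td(G)\leq |Y|+\td(G-Y)$ for all $Y\subseteq V(G)$.
A graph of tree-depth $d$ contains no $P_{2^d}$.\\

\noindent
{\bf Runs and gaps:}\\
Let $X$ be a path whose vertices are distributed among disjoint sets called {\it runs}.
A run may meet $X$ in several subpaths.
An edge $e$ of $X$ that joins different runs is a {\it gap}.
Its {\it window} $W_e$ consists of the ends of $e$ and their neighbors along $X$, so $|W_e|\leq 4$.
A vertex outside $X$ {\it straddles} $e$ if it has neighbors in $W_e$ on both sides of $e$.\\

\noindent
{\bf Regular paths:}\\
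Let $C$ be a set of vertices disjoint from $X$.
A {\it $C$-path} is a path of length at least $2$ whose inner vertices lie in $C$.
We call $X$ {\it regular towards $C$} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item No subpath of $X$ of length at most $100$ contains two gaps.
\item If $u,v\in V(X)$ lie in different runs and are joined by a $C$-path of length $\ell\leq 37$, then $X[u,v]$ has length at most $\ell+4$. If $\ell=2$, then $X[u,v]$ has length at most $2$.
\end{enumerate}
Regularity is inherited by subpaths of $X$ and subsets of $C$.
The {\it trace} of a set $T\subseteq C$ consists of the vertices of $X$ that are joined to $T$ by an edge or by a $C$-path of length $2$.

\section{Proof of Theorem~\ref{planar}}\label{sec:planar}

We prove the following lemma, whose boundary conditions will be needed for surfaces.

\begin{lemma}\label{disc}
Let $G$ be a near-triangulation whose outer cycle $O$ has no chord, and let $v_0\in V(O)$.
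Suppose that the path $X_0=O-v_0$ is partitioned into runs and is regular towards the set of inner vertices.
Then the edges not on $O$ can be colored with $1,2,3$ so that:
\begin{enumerate}[label=(\roman*)]
\item restricted to the inner vertices, each color class has tree-depth at most $150$ and contains no $P_{13524}$;
\item in $G-v_0$, each component of color $1$ meets $X_0$ within a single run, and each component of color $2$ or $3$ meets $X_0$ within a single window or in at most one vertex.
\end{enumerate}
\end{lemma}

Theorem~\ref{planar} follows at once.
Take a triangulation that contains the given graph on its inner vertices, and let $X_0$ be a single run.\\

The proof builds on the decomposition of a triangulation into shortest paths due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz~\cite{HOQRS}.
Each new path is drawn between two earlier ones, and we give it the color that they do not have.
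If every edge took the color of its older end, then each monochromatic component would consist of one path and some of its neighbors.
It remains to cut the paths into short runs.
The vertices that bypass a cut are enclosed by a cycle of length $3$ or $4$, and inside this cycle one side of the cut borrows another color.
The borrowed color is chosen so that borrowing cannot accumulate.

\begin{lemma}\label{straddle}
Let $X$ be regular towards $C$.
\begin{enumerate}[label=(\alph*)]
\item If $y\in C$ has neighbors on $X$ in two runs, then $y$ straddles a gap $e$, and all its neighbors on $X$ lie in $W_e$.
\item If $T$ is a path in $G[C]$ with at most $34$ vertices, then the trace of $T$ lies in one run or in a subpath of $X$ with exactly one gap.
Hence at most one gap of $X$ is straddled by vertices of $C$ that lie on $T$ or are adjacent to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u,u'$ be neighbors of $y$ in different runs.
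By (R2), the path $X[u,u']$ has length at most $2$, and it contains a gap $e$.
Any further neighbor of $y$ is in a different run from $u$ or from $u'$.
So it is joined to one of them by a subpath of length at most $2$ containing a gap.
By (R1) this gap is $e$.

(b) Any two vertices of the trace are joined by a $C$-path of length at most $37$.
Suppose that the trace meets two runs, and let $u,u'$ be its first and last vertex along $X$.
If they lie in different runs, then $X[u,u']$ has length at most $41$.
Otherwise some vertex of the trace between them lies in another run, and $X[u,u']$ has length at most $82$.
Now apply (R1).
\end{proof}

\subsection*{Cells}

We maintain a set $S$ of {\it processed} vertices, starting with $S=V(O)$.
All edges of $G[S]$ not on $O$ are colored, and all faces of $G[S]$ are bounded by cycles.
Every processed vertex lies in a run, and every run has a color, which is the {\it own color} of its vertices.
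Initially the runs of $X_0$ have color $1$, and $\{v_0\}$ is a run of color $2$.

A {\it cell} is an inner face of $G[S]$ whose set $C$ of interior vertices is nonempty.
Its boundary cycle has no chord inside the cell, and all faces of $G$ in the cell are triangles.
Hence each of these triangles has a vertex in $C$, and $G[C]$ is connected.
The boundary vertices of each cell are partitioned into two paths, its {\it sides}.
One side is called {\it high} and the other {\it low}, and the two sides are assigned different colors.
A side is either {\it plain} or {\it special}, and only plain sides are considered to have gaps.

Each gap is given a left and a right end.
Its {\it main color} is the color of the two runs that it joins, and it is also assigned a different {\it spare color}.
The window $W_e$ always refers to the path on which the gap $e$ was created.

Suppose that $y\in C$ straddles a gap $e$ of a side $X$.
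Let $u$ and $u'$ be the neighbors of $y$ on $X$ nearest to $e$ on the left and on the right.
The {\it cap} of $y$ is the open disc bounded by $y$ and $X[u,u']$.
If another vertex $y'\in C$ straddles $e$ and is not in the cap of $y$, then the boundary of its cap avoids the cap of $y$.
Both caps are incident with $e$, so the cap of $y'$ contains $y$ and the cap of $y$.
Moreover, the third vertex of the triangle on $e$ inside the cell straddles $e$.
Thus there is a unique {\it outermost} vertex straddling $e$, whose cap contains all the others.

Some vertices are declared {\it guards} of gaps.
Every cell satisfies the following invariants.
\begin{enumerate}[label=(I\arabic*)]
\item A plain side is regular towards $C$, and its vertices lie in runs that have the color of the side.
\item For each gap $e$ on a side, the outermost vertex of $C$ straddling $e$ is a guard of $e$. There are no other guards in $C$.
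\item A guard in $C$ has no neighbor on the side opposite to its gap, unless the gap and the cell were created in the same step.
\end{enumerate}

We may assume that $G$ has an inner vertex.
Step $0$ creates one cell, with the plain low side $X_0$ of color $1$ and the plain high side $\{v_0\}$ of color $2$.
It also creates the gaps of $X_0$.
They are directed along $X_0$, have spare color $2$, and receive guards according to (I2).

\subsection*{One step of the construction}

Take a cell with interior vertex set $C$, high side $A$ of color $\alpha$, and low side $B$ of color $\beta$.
Let $\gamma$ be the third color.
Two boundary edges join $A$ to $B$.
Let $s,t\in C$ be the third vertices of the triangles on these edges, and let $Z=z_1\cdots z_m$ be a shortest path from $s$ to $t$ in $G[C]$.
Apart from the two triangles, the cell consists of two regions $D_A$ and $D_B$.
For $X\in\{A,B\}$, the region $D_X$ is bounded by $X$, $Z$, and the edges joining their corresponding ends.
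It degenerates to an edge if $X$ and $Z$ are both single vertices.

A guard in $C\setminus V(Z)$ with a neighbor on $Z$ is called {\it absorbed}.
Let $Z^+$ consist of $V(Z)$ and the absorbed guards.
This step processes the vertices of $Z^+$.

A guard of a gap of $X$ that is not on $Z$ lies inside $D_X$.
Together with Lemma~\ref{straddle}(b), this shows that
\begin{equation}\label{indep}
\text{the guards in $C\setminus V(Z)$ are pairwise nonadjacent.}
\end{equation}

\begin{claim}\label{caps}
No vertex of $Z^+$ lies in the cap of a guard $y\in C$.
\end{claim}

\begin{proof}
A path in $G[C]$ can enter the cap only through $y$.
The vertices $s$ and $t$ have neighbors on both sides, so they are not in the cap.
Hence $Z$ avoids the cap.
An absorbed guard in the cap would therefore be adjacent to $y$.
It would also guard another gap of the same side, as it has no neighbor on the opposite side.
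This contradicts Lemma~\ref{straddle}(b).
\end{proof}

\noindent
{\bf Choosing the gaps.}
An index $p$ is {\it marked} if $z_p$ is a guard or is adjacent to an absorbed guard.
For $2\leq k\leq m-2$ put $W^k=\{z_{k-1},z_k,z_{k+1},z_{k+2}\}$.
We say that $W^k$ {\it sees} a boundary vertex if it is joined to that vertex by an edge, or by a path of length $2$ whose middle vertex is in $C\setminus V(Z)$.
The index $k$ is {\it admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item none of $k-2,\dots,k+3$ is marked, and
\item for each plain side $X\in\{A,B\}$, the vertices of $X$ seen by $W^k$ lie in one run.
\end{enumerate}

\begin{claim}\label{admissible}
Among any $29$ consecutive integers in $[2,m-2]$, one is admissible.
\end{claim}

\begin{proof}
The vertices $z_{k-2},\dots,z_{k+3}$ for these $29$ values of $k$, as far as they exist, form a subpath $T$ with at most $34$ vertices.
By Lemma~\ref{straddle}(b), at most one guard from each side lies on $T$ or is adjacent to $T$.
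As $Z$ is a shortest path, the indices marked by one guard lie among three consecutive integers.
So (A1) fails for at most $2\cdot 8$ values of $k$.

Suppose that (A2) fails for the side $X$ at $k$ and at $k'\geq k+6$.
By Lemma~\ref{straddle}(b), there is one gap $e$ of $X$ such that both $W^k$ and $W^{k'}$ see vertices on both sides of $e$.
Choose a path from $W^k$ to the part of $X-e$ at the $t$-end, and a path from $W^{k'}$ to the part at the $s$-end, as in the definition of seeing.
Both paths run in the disc $D_X$, and their ends alternate on its boundary.
Hence they have a common middle vertex.
This vertex is adjacent to two vertices of $Z$ whose indices differ by at least $3$, contradicting the choice of $Z$.
So (A2) fails for at most $2\cdot 6$ values, and $16+12<29$.
\end{proof}

Put $k_0=0$, and let $k_{j+1}$ be the least admissible index that is at least $k_j+100$, as long as there is one.
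The edges $z_{k_j}z_{k_j+1}$ with $j\geq 1$ are the new gaps.
They are directed along $Z$ and have {\it spare color $\beta$, the color of the low side}.
By Claim~\ref{admissible} they cut $Z$ into pieces with at most $129$ vertices.

By (A1), all neighbors on $Z$ of an absorbed guard lie in one piece, and we add the guard to that piece.
The resulting sets are the new runs, and they have color $\gamma$.
A piece is covered by four paths with at most $34$ vertices, so by Lemma~\ref{straddle}(b) it receives at most eight guards.
Thus each new run has at most $137$ vertices.

\begin{claim}\label{close}
If two vertices of $Z^+$ in different runs have distance at most $2$ in $G[C]$, then both lie on $Z$.
In particular, the new gaps are the only edges of $G[Z^+]$ between different runs.
\end{claim}

\begin{proof}
Suppose that $a$ of the two vertices are absorbed guards, and replace each of these by a neighbor on $Z$.
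We obtain vertices $z_p,z_q$ with $p\leq k_j<q$ for some $j\geq 1$, and $q-p\leq 2+a$.
On the other hand, (A1) gives $q-p\geq 1+3a$.
Hence $a=0$.
\end{proof}

\noindent
{\bf Coloring the edges.}
The new gaps get their spare color $\beta$, and all other edges of $G[Z^+]$ get color $\gamma$.
Now let $y\in Z^+$ be adjacent to a vertex $u$ of a side $X\in\{A,B\}$.
If $y$ guards a gap of $X$ and $u$ is to the right of that gap, then $yu$ is {\it exceptional} and gets the color of the side opposite to $X$.
Otherwise $yu$ is a {\it standard edge from $y$} and gets the color of $X$.\\

\noindent
{\bf The new cells.}
The edges between $Z$ and $X$ cut $D_X$ into faces, each bounded by a subpath of $X$ and a subpath of $Z$.
Insert the absorbed guards one at a time.
Each of them has neighbors on both paths bounding its face.
By \eqref{indep}, every resulting face is therefore of one of two types:
\begin{itemize}
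\item {\it Type 1} is bounded by a subpath $X'$ of $A$ or $B$, and a path $Z'$ in $G[Z^+]$ whose inner vertices lie on $Z$.
\item {\it Type 2} is bounded by an absorbed guard $y$, and a subpath $Z'$ of $Z$ between two neighbors of $y$. Such a path $Z'$ contains no gap.
\end{itemize}
By Claim~\ref{caps}, the cap of every guard in $Z^+$ is a face of Type 1.
For the faces that contain vertices, we define the sides as follows.
\begin{enumerate}[label=(S\arabic*)]
\item Consider the cap of a guard $y\in Z^+$ of a gap $e$.
The low side consists of $y$ and the boundary vertices to the left of $e$, and it has the main color of $e$.
The high side consists of the boundary vertices to the right of $e$, and it has the spare color of $e$.
Both sides are special.
\item In every other cell of Type 1, the low side is $Z'$. It is plain and has color $\gamma$.
The high side is $X'$. It inherits from $A$ or $B$ its color and whether it is plain or special.
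\item In a cell of Type 2, the low side is $Z'$. It is plain and has color $\gamma$.
The high side is $\{y\}$. It is special and has the main color of the gap guarded by $y$.
\end{enumerate}
In each case the two sides have different colors.
Finally, whenever a new gap lies on a side of a new cell, we declare the outermost vertex straddling it in that cell to be a guard of it.
So each gap has at most two guards.\\

\noindent
{\bf The invariants.}
For (I1) we only need to check the sides $Z'$.
Condition (R1) holds by the spacing of the gaps.
For (R2), let $u,v\in V(Z')$ lie in different runs and be joined by a path of length $\ell$ in $G[C]$.
Replace each of $u,v$ that is not on $Z$ by its neighbor along $Z'$.
This gives two vertices at distance at most $\ell+2$ along $Z$, so $Z'[u,v]$ has length at most $\ell+4$.
If $\ell=2$, then $u$ and $v$ lie on $Z$ by Claim~\ref{close}, and $Z'[u,v]$ has length at most $2$.

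For the new gaps, (I2) and (I3) hold by definition.
Let $e$ be a gap of $A$ or $B$, with guard $y\in C$.
If $y\in Z^+$, then the new face on $e$ is the cap of $y$, and by (S1) the edge $e$ is not on a side of this face.
If $y\notin Z^+$, then by Claim~\ref{caps} both $y$ and its cap lie in one new cell.
This cell has $e$ on its side $X'$, and $y$ is still outermost.
Moreover, $y$ has no neighbor on $Z$ since it was not absorbed, and none in $Z^+\setminus V(Z)$ by \eqref{indep}.
So (I2) and (I3) hold.

We repeat this step until all vertices are processed and all edges not on $O$ are colored.

\subsection*{The monochromatic components}

For a gap $e$, let $K_e$ consist of $W_e$ and the guards of $e$, so that $|K_e|\leq 6$.
These sets are pairwise disjoint.
Indeed, windows are disjoint, and by (A1) they contain no guards.
A vertex cannot guard two gaps from the same step, by Lemma~\ref{straddle}(a).
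It cannot guard gaps from different steps either, because an old guard adjacent to $Z$ is processed together with $Z$.

Fix a color $x$.
For a gap $e$ whose main color is not $x$, let $K_e^x$ be the set of vertices of $K_e$ whose own color is not $x$.
Note that $W_e\subseteq K_e^x$.
We partition $V(G)$ into {\it clusters}: the runs of color $x$, the sets $K^x_e$, and the remaining single vertices.
Each cluster has a {\it rank}:
\begin{itemize}
\item the runs of color $x$ have rank $0$;
\item the cluster $\{y\}$ has rank $1$ if $y$ guards a gap of main color $x$;
\item the cluster $K_e^x$ has rank $2$ if $x$ is the spare color of $e$;
\item all other clusters have rank $3$.
\end{itemize}

{\it Every edge of color $x$ that is not standard lies inside a cluster.}
Indeed, such an edge lies in a run of color $x$, or it is a gap $e$ of spare color $x$, or it is an exceptional edge from a guard of a gap $e$ to $W_e$.
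In the last case $x$ differs from the main color of $e$ and from the own color of the guard.
So in the last two cases the edge lies inside $K^x_e$.

It remains to locate the standard edges.
A {\it segment} of a plain side is its intersection with a run, and a special side is a single segment.

\begin{claim}\label{segment}
For each cluster $K$, all standard edges of color $x$ from vertices of $K$ end in one segment of one side of color $x$.
If $K$ has rank $1$, this side is plain.
If $K=K^x_e$ and $e$ was created in a step other than step $0$, it is a side of the cell treated in that step.
If $K=K_e^x$ and $e$ was created in step $0$, the edges can only end in $v_0$.
\end{claim}

\begin{proof}
A vertex of own color $x$ has no standard edge of color $x$, so there is nothing to prove for runs.

Let $K=\{y\}$ with $y$ an inner vertex, and let $X$ be the side of color $x$ of the cell in which $y$ was processed.
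If $y$ has neighbors in two segments of $X$, then it straddles a gap $e$ of $X$ by Lemma~\ref{straddle}(a).
By (I2) and Claim~\ref{caps}, it is a guard of $e$.
Its standard edges to $X$ then end in the left half of $W_e$, which lies in one segment.
If $K$ has rank $1$, then $X$ carries the gap guarded by $y$, and so $X$ is plain.

Now let $K=K_e^x$, where $e$ was created on the path $Z$ in a cell with interior vertex set $C$.
Let $X$ be the side of color $x$ of that cell.
The standard edges of color $x$ from $W_e$ end in vertices of $X$ seen by $W_e$.
Suppose that a guard $y\in K$ has a standard edge $yu$ of color $x$.
In the cell in which $y$ was processed, $u$ lies on the side opposite to $e$.
By (I3), that cell was created in the same step as $e$.
It is covered by (S2), so its side containing $u$ is a subpath of $X$.
Since $y\in C\setminus V(Z)$ is adjacent to $W_e$, the window sees $u$.
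By (A2), all these ends lie in one segment of $X$.

If $e$ was created in step $0$, then there are no standard edges from $W_e$.
By (I3), standard edges of color $x$ from its guard can only end in $v_0$.
\end{proof}

To each segment of a side of color $x$ we assign a cluster, its {\it anchor}.
\begin{itemize}
\item A segment of a plain side is anchored at the run containing it, which has rank $0$.
\item A special side that is created in (S1) or (S3) and contains the guard $y$ is anchored at $\{y\}$, which has rank $1$.
\item The high side created in (S1) for the gap $e$ is anchored at $K^x_e$, which has rank $2$.
\end{itemize}
A subpath of a special side keeps its anchor in (S2).
The rules (S1)--(S3) ensure that {\it every segment of a low side has an anchor of rank at most $1$}.

If there is a standard edge of color $x$ from a cluster $K$, let the {\it parent} of $K$ be the anchor of the segment given by Claim~\ref{segment}.
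The parent always has smaller rank than $K$.
This is clear for rank $3$.
For rank $1$ it holds because the segment is on a plain side.
If $K=K^x_e$ has rank $2$, then $x$ is the spare color of $e$.
So the segment lies on a low side or equals $\{v_0\}$, and its anchor has rank at most $1$.
Hence the clusters form a rooted forest in which the ranks increase along every path from a root.

Every vertex of a segment lies in the anchor or in the parent of the anchor.
This is immediate except for the low side in (S1).
There the vertices other than $y$ lie in the run containing the left end of $e$, and this run is the parent of $\{y\}$.
We conclude that {\it every edge of color $x$ lies inside a cluster or joins a cluster to one of its ancestors.}

Clusters of rank $0,1,2,3$ contain at most $137,1,6,6$ inner vertices, respectively.
So on the inner vertices, color $x$ has tree-depth at most $137+1+6+6=150$.
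Next, consider a path of color $x$ contained in a cluster $K$ and its descendants.
Deleting $K$ leaves at most $|K|+1$ subpaths, each contained in one child of $K$ and its descendants.
By induction, a path of color $x$ on inner vertices has at most $138\cdot 2\cdot 7\cdot 7-1=13523$ vertices.
This proves (i).

Finally, the clusters meeting $X_0$ are runs if $x=1$.
If $x\neq 1$, they are single vertices or sets $K_e^x$ with $e$ a gap of $X_0$.
None of them has a parent other than $\{v_0\}$.
After deleting $v_0$ they are the roots of distinct trees, which proves (ii).
This completes the proof of Lemma~\ref{disc} and of Theorem~\ref{planar}. \qed

\begin{proof}[Proof of Corollary~\ref{finite}]
Subgraphs of $k$-planar unavoidable graphs are $k$-planar unavoidable.
So a finite family $\mathcal{F}_k$ exists if and only if there are only finitely many subgraph-minimal $k$-planar avoidable graphs.
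Let $k\geq 3$.
By Theorem~\ref{planar}, each of these graphs either equals $P_{13524}$ or does not contain it.
Ding~\cite{Di} proved that, for fixed $n$, every infinite set of graphs without a $P_n$ subgraph has two members one of which is isomorphic to a subgraph of the other.
Hence there are finitely many minimal graphs.

For $k=2$, all odd cycles are avoidable and all paths are unavoidable~\cite{ASTU}.
So every odd cycle is a minimal avoidable graph.
\end{proof}

\section{Proof of Theorem~\ref{surfaces}}\label{sec:surfaces}

We use induction on $g$, with a sufficiently large constant $c\geq 150$.
The case $g=0$ is Theorem~\ref{planar}.
For $g\geq 1$, by treating components separately and adding vertices and edges, we may assume that $G$ triangulates a surface $\Sigma$ of Euler genus $g$.
If $G$ has a noncontractible cycle of length at most $74$, delete its vertices.
Each remaining component has smaller Euler genus, and restoring the vertices adds at most $74$ to the tree-depth of each color class.
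So we may assume that all cycles of length at most $74$ are contractible.

A {\it cut graph} is a subgraph whose complement in $\Sigma$ is an open disc.
Cut graphs exist: delete the edges dual to a spanning tree of the dual graph.
Let $J$ be a cut graph with as few edges as possible; such graphs were studied by Erickson and Har-Peled~\cite{EH}.
Then $J$ has minimum degree at least $2$, and $|E(J)|-|V(J)|=g-1$.
The {\it branch vertices} of $J$ are its vertices of degree at least $3$.
If $J$ is a cycle, we declare one arbitrary vertex to be a branch vertex.
There are at most $2g$ branch vertices, and their degrees sum to at most $6g$.

Choose a maximal set $M$ of edges of $J$ that have distance more than $100$ in $J$ from each other and from all branch vertices.
The {\it runs} are the vertex sets of the components of $J-M$.
By maximality each run has $O(g)$ vertices.

\begin{claim*}
Let $Q$ be a path of length $\ell\leq 37$ in $G$ that meets $J$ exactly in its two ends $u,v$.
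Suppose that $u$ and $v$ lie in different runs, or that $u$ has distance more than $\ell$ in $J$ from all branch vertices.
Then $J$ contains a path $R$ from $u$ to $v$ of length at most $\ell$, such that $Q\cup R$ bounds a disc whose interior is disjoint from $J$.
\end{claim*}

\begin{proof}
The graph $J\cup Q$ has two faces, both open discs.
The edges incident with both faces form a subgraph that contains $Q$ and has only even degrees.
So those of them that lie in $J$ contain a path $R$ from $u$ to $v$.
Let $R'$ be a subpath of $R$ with at least one edge and no inner branch vertex.
Deleting the edges and inner vertices of $R'$ from $J\cup Q$ merges the two faces and gives a cut graph.
By the minimality of $J$, the path $R'$ has length at most $\ell$.
Under either hypothesis, $R$ has a vertex at distance more than $\ell$ from all branch vertices.
It follows that $R$ contains no branch vertex, and so it has length at most $\ell$.

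The cycle $Q\cup R$ has length at most $74$, so it bounds a closed disc $\Delta$.
Suppose that $J$ meets the interior of $\Delta$.
Since $J$ has minimum degree at least $2$ and meets the boundary of $\Delta$ exactly in $R$, it then has a cycle in $\Delta$.
This cycle separates $\Sigma$, which is impossible in a cut graph.
\end{proof}

Let $U$ be the set of vertices of $J$ within distance $1$ in $J$ of a branch vertex, so that $|U|\leq 8g$.
Since $G$ is simple, the Claim with $\ell=1$ shows that every edge of $G[V(J)]$ outside $J$ has both ends in $U$ and in the same run.

Cut $\Sigma$ open along $J$.
This gives a near-triangulation whose outer cycle contains two copies of each edge of $J$.
The chords of the outer cycle divide it into near-triangulations with chordless outer cycles.
Let $G'$ be one of them, with outer cycle $O$.
Then $O$ contains a copy $v_0$ of a vertex of $U$.
Partition $X_0=O-v_0$ into runs according to the runs of $J$.

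The gaps of $X_0$ are copies of edges of $M$.
Any subpath of $X_0$ of length at most $100$ through a gap avoids the copies of $U$, so it follows a path of $J$.
This gives (R1).
For (R2), consider a path of length $\ell\leq 37$ through the interior of $G'$ that joins vertices $u,v$ of $X_0$ in different runs.
The Claim gives a path $R$ of length at most $\ell$.
This path contains an edge of $M$, so it avoids $U$, and therefore the disc given by the Claim contains no chord.
Hence $X_0[u,v]$ is a copy of $R$, and (R2) holds.

Color the inner edges of each $G'$ by Lemma~\ref{disc}.
Give the edges of $M$ color $2$, and give all other edges of $G[V(J)]$ color $1$.
The edges of $M$ have pairwise disjoint windows in $J$, and windows in $X_0$ are copies of these.
By Lemma~\ref{disc}(ii), every monochromatic component of $G-U$ meets $J$ within one run, within one window, or in at most one vertex.
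Deleting these $O(g)$ vertices from the component leaves a graph of tree-depth at most $150$, by Lemma~\ref{disc}(i).
So each color class has tree-depth at most $|U|+O(g)+150\leq c(g+1)$. \qed

\section{Proof of Theorem~\ref{treewidth}}\label{sec:treewidth}

Put $s_0=1$ and $s_{j+1}=s_j(s_j+1)$, and let $w=s_k$.
Note that $s_3=42$.
We build an infinite graph $\Gamma$ in rounds, starting with no vertices.
In each round, for every existing clique $K$ with $0\leq |K|\leq w$, we add infinitely many new vertices with neighborhood $K$.
Every finite subgraph of $\Gamma$ has tree-width at most $w$, and the vertices of every clique are linearly ordered by age.
By compactness it suffices to show that $\Gamma\rightarrow_k P_n$.

Suppose that $\Gamma$ has a $k$-edge-coloring with no monochromatic $P_n$.
Call two adjacent vertices {\it $x$-linked} if they have infinitely many common neighbors in color $x$.
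Let $r_x(u)$ be the largest number of terms in a sequence that starts with $u$, and in which each further vertex is younger than the previous one and $x$-linked to it.
Such a sequence extends to a path of color $x$, so $1\leq r_x(u)\leq n$.
If $u$ is $x$-linked to a younger vertex $u'$, then $r_x(u)>r_x(u')$.

A {\it $j$-partition} of a clique is a partition into possibly empty sets $K_1,\dots,K_j$ such that, for each $x$, the function $r_x$ strictly decreases on $K_x$ from older to younger vertices.
Every clique $K$ with at most $w$ vertices has a $k$-partition.
Indeed, infinitely many of the vertices added for $K$ have the same color pattern on their edges to $K$, and we may partition $K$ by this pattern.

A clique is {\it over} a clique $S$ if all its vertices are adjacent to, and younger than, all vertices of $S$.
The following claim, applied with $j=k$ and $S=\emptyset$, gives a contradiction.

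\begin{claim*}
If $0\leq j\leq k$ and $S$ is a clique with $|S|+s_j\leq w$, then some clique of size $s_j$ over $S$ has no $j$-partition.
\end{claim*}

\begin{proof}
For $j=0$, take any vertex added for $S$.
Assume the claim for some $j<k$, and let $|S|+s_{j+1}\leq w$.
Write $s=s_j$ and $r=r_{j+1}$, and put $\rho_0=\infty$.

For $i=1,\dots,s+1$ we choose a clique $B_i$ and a number $\rho_i$.
Let $\cB_i$ be the family of cliques of size $s$ over $S\cup B_1\cup\dots\cup B_{i-1}$ that have no $j$-partition.
It is nonempty by induction.
For $B\in\cB_i$, let $f_i(B)$ be the largest value of $r$ on $B$ that is less than $\rho_{i-1}$, or $0$ if there is none.
Choose $B_i\in\cB_i$ to minimize $f_i$, and put $\rho_i=f_i(B_i)$.

The union $B_1\cup\dots\cup B_{s+1}$ is a clique of size $s_{j+1}$ over $S$.
Suppose that it has a $(j+1)$-partition.
As $B_i$ has no $j$-partition, it contains a vertex $u_i$ of the class $K_{j+1}$.
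Then $r(u_1)>\dots>r(u_{s+1})$, and induction on $i$ gives
\[1\leq r(u_i)\leq\rho_i<\rho_{i-1}.\]
Since $B_{s+1}\in\cB_i$ for every $i$, the choice of $B_i$ implies $\rho_i\leq f_i(B_{s+1})<\rho_{i-1}$.
Thus $r$ takes $s+1$ different values on the $s$ vertices of $B_{s+1}$, which is impossible.
\end{proof}

This completes the proof of Theorem~\ref{treewidth}. \qed

\section{Conclusions}\label{conclusions}

Three is the least number of colors with which long monochromatic paths can be avoided in outerplanar graphs, in planar graphs, and on each fixed surface.
As a result, planar unavoidability has a finite description as soon as there are at least three colors.
We leave the following questions open.\\

{\bf 1.} What is the shortest $3$-planar avoidable path, and what are the minimal families $\mathcal{F}_3$ and $\mathcal{F}_4$?\\

{\bf 2.} Do three colors suffice for graphs with no $K_{3,t}$ minor, for each fixed $t$? By Theorem~\ref{surfaces} they do for bounded genus.\\

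{\bf 3.} How many colors are needed to avoid long paths in graphs of tree-width $w$? The proof of Theorem~\ref{treewidth} gives a lower bound of order $\log\log w$.

\end{document}
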